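\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\Lp}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
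\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Local Hardy Spaces]{Local Hardy Spaces on Arbitrary Filtered Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local Hardy space $h^p$ of a connected filtered Lie group has an atomic decomposition for every $p\in(0,1]$, with no assumption of nilpotency, unimodularity or volume growth. We determine exactly how many derivatives the defining maximal function must control. We also characterize $h^p$ through the heat semigroup of any weighted subcoercive operator, and we describe its dual. On groups of polynomial growth, $h^p$ is the Triebel--Lizorkin space $F^{p,2}_0$ for all such $p$.
\end{abstract}

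\maketitle

\section{Introduction}

For $0<p\le1$, the real Hardy space $H^p(\R^n)$ can be described by maximal functions, by square functions, or by atoms \cite{FS,Coifman,Latter}. Goldberg \cite{Goldberg} showed that a parallel theory holds when only small scales are retained. The resulting space $h^p(\R^n)$ is stable under smooth cutoffs and equals the Triebel--Lizorkin space $F^{p,2}_0(\R^n)$. As $p$ decreases, atoms need more and more vanishing moments, and this is what makes small values of $p$ delicate outside $\R^n$.

Folland and Stein \cite{FollandStein} treated all $p$ on homogeneous groups, where polynomials are available. On Riemannian manifolds of bounded geometry, the full Triebel--Lizorkin scale and its atoms were studied by Triebel \cite[Chapter 7]{Triebel} and Skrzypczak \cite{Skr}, and a radial maximal characterization of $h^1$ is due to Martini, Meda and Vallarino \cite{MMV}. On doubling spaces there is a theory for all $p$ in which the atoms are adapted to a non-negative self-adjoint operator with Gaussian bounds \cite{SY,DKKP,BDL}; it covers sub-Laplacians on groups of polynomial growth.

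Filtered Lie groups include homogeneous groups and Lie groups with a left-invariant Riemannian or sub-Riemannian structure. The r\^ole of the Laplacian is played by the weighted subcoercive operators of ter Elst and Robinson \cite{ER}. Bruno, Calzi and Peloso \cite{BCP} used their heat semigroups to define $F^{p,q}_\alpha$ for $1<p<\infty$ on every such group. Calzi \cite{Calzi} obtained the full scale of spaces, together with its heat semigroup description, under polynomial growth. The work closest to ours is that of Calzi and Rizzo \cite{CR}, who define local Hardy spaces $h^p_\lambda$ on filtered groups of polynomial growth by a grand maximal function involving derivatives of degree at most $\lambda$. For large $\lambda$ they prove an atomic decomposition and the identity $h^p=F^{p,2}_0$ \cite[Theorems 4.19 and 5.2]{CR}, provided that
\[
G\text{ is nilpotent}\qquad\text{or}\qquad p>\frac{Q_*}{Q_*+d_0}.
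\]
Here $Q_*$ is the local homogeneous dimension and $d_0$ is the least degree of a non-zero vector field. The restriction arises because the polynomials attached to two different points do not match on a general group. They also propose a notion of weak atom, in which cancellation means being a sum of derivatives, and leave the corresponding decomposition open.

In this paper we remove the restriction, and the growth assumption as well. Let $G$ be any connected filtered Lie group, take $p\in(0,1]$, and set $s=Q_*(1/p-1)$. Our first main result, Theorem~\ref{teo:atomic}, decomposes $h^p$ into the atoms of \cite{CR}, with vanishing moments of degree at most $s$. It also gives a decomposition into atoms of the form $\sum_j(X_j^{m_j})^\dag b_j$, where $(X_j)_{j\in J}$ is a minimal generating family; this settles the question on weak atoms. Moreover, writing $d_j$ for the degree of $X_j$, we show that
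\[
h^p_\lambda=h^p\quad\Longleftrightarrow\quad \min_{j\in J}d_j\lfloor\lambda/d_j\rfloor>s.
\]
Our second main result, Theorem~\ref{teo:heat}, states that
\[
\norm{f}_{h^p}\asymp\Big\lVert\sup_{0<\sigma\le1}\abs{\ee^{-\sigma\Lc}f}\Big\rVert_p
\asymp\norm{\ee^{-\Lc}f}_p+\bigg\lVert\Big(\int_0^1\abs{(\sigma\Lc)^m\ee^{-\sigma\Lc}f}^2\frac{\mathrm d\sigma}{\sigma}\Big)^{1/2}\bigg\rVert_p
\]
for every weighted subcoercive $\Lc$, self-adjoint or not, and every $m\ge1$. The last expression is the one that defines $F^{p,2}_0$ in \cite{BCP} for $p>1$. When $G$ has polynomial growth, we also obtain $h^p=F^{p,2}_0$ with the spectral definition of \cite{Calzi,CR}. Distributions may take values in any Banach space, or in any Hilbert space where square functions are involved.

We do not use a Calder\'on--Zygmund decomposition. The main tool is a compactly supported approximate identity whose increments are sums of pure powers of the generators applied to smooth kernels (Proposition~\ref{prop:repr}). It is an infinite convolution product of mollifiers along one-parameter subgroups; convolution along such subgroups is a device familiar from \cite{DM}. Atoms are then produced by a version of the telescoping argument of Calder\'on \cite{Calderon}, which also underlies \cite{SY,DKKP}. They satisfy approximate moment conditions like those in \cite{Skr,DLPV}. We make these exact along a chain of concentric balls, in the manner of Taibleson and Weiss \cite{TW}, so that polynomials with different centres are never compared. For the heat semigroup we adapt the absorption argument of Str\"omberg--Torchinsky \cite{ST} and Rychkov \cite{Rychkov}.

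Section~\ref{sec:prel} fixes the setting and Section~\ref{sec:def} introduces the spaces. The two main theorems are proved in Sections~\ref{sec:atomic} and~\ref{sec:TL}. Section~\ref{sec:dual} deals with duality, and Section~\ref{sec:repr} constructs the approximate identity.

\section{Preliminaries}\label{sec:prel}

Let $G$ be a connected Lie group of dimension $n\ge1$, with identity $e$, left Haar measure $\beta$, and Lie algebra $\gf$ of left-invariant vector fields. Let $Z\neq\{0\}$ be a complex Banach space, with norm $\abs{\,\cdot\,}$. Lebesgue norms refer to $\beta$. Constants $C$ may depend on $G$ and on the fixed parameters, but not on points or scales, nor on the distribution under study unless we say so.

\subsection{Filtrations and the Control Modulus}

We fix an increasing, right-continuous family $(\gf_\lambda)_{\lambda\ge0}$ of subspaces with union $\gf$, such that $\gf_\lambda=\{0\}$ for $\lambda<1$ and $[\gf_\lambda,\gf_\mu]\subseteq\gf_{\lambda+\mu}$. Unlike in \cite{CR}, the degrees need not be commensurable. Put $\gf_{\lambda^-}=\bigcup_{\mu<\lambda}\gf_\mu$. Then $\gf_*=\bigoplus_{\lambda>0}\gf_\lambda/\gf_{\lambda^-}$ is the Lie algebra of a homogeneous group $G_*$.

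Fix a scalar product on $\gf$ and an orthonormal basis $X_1,\dots,X_n$ with $X_i\in\gf_{d_i}\ominus\gf_{d_i^-}$. The classes $Y_i$ of the $X_i$ form a basis of $\gf_*$. Since $[\gf_*,\gf_*]$ is graded, we may assume that it is spanned by the $Y_i$ with $i\notin J$, for some $J\subseteq\{1,\dots,n\}$. The $Y_j$, $j\in J$, then generate $\gf_*$, and their degrees depend only on the filtration. We set $Q_*=\sum_id_i$.

For a word $I=(i_1,\dots,i_k)$, possibly empty, we write $X_I=X_{i_1}\cdots X_{i_k}$, $\abs I=k$ and $d_I=d_{i_1}+\dots+d_{i_k}$. For $\alpha\in\N^n$ we write $d_\alpha=\sum_i\alpha_id_i$. We identify $G_*$ with $\R^n$ by exponential coordinates, and put $t\cdot u=(t^{d_i}u_i)_i$ and $\norm u=\max_i\abs{u_i}^{1/d_i}$.

An absolutely continuous curve $[0,1]\to G$ has content at most $\eps$ if, for every $\lambda$, the component of its velocity in $\gf_\lambda\ominus\gf_{\lambda^-}$ has length at most $\min(\eps,\eps^\lambda)$ almost everywhere. As in \cite{CR}, $\abs x_*$ is the infimum of the contents of the curves from $e$ to $x$. Then $d(x,y)=\abs{y^{-1}x}_*$ is a left-invariant distance whose closed balls are compact. Cutting a curve in two shows that $B(e,r+1)\subseteq B(e,2)B(e,r-1)$ for $r>2$. Covering $B(e,2)$ by finitely many unit balls, we get, for each $r_0>0$,
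\begin{equation}\label{eq:growth}
\beta(B(e,r+1))\le C\beta(B(e,r))\qquad(r\ge r_0).
\end{equation}
In particular, the volume grows at most exponentially.

\subsection{Distributions and Convolution}

We denote by $\Dc'(G;Z)$ the space of continuous linear maps $C_c^\infty(G)\to Z$, and identify a function $f$ with $f\beta$. We write $\Lp^q(G;Z)$ for the space of $a\in\Dc'(G;Z)$ such that $\abs{\langle a,\psi\rangle}\le\int g\abs\psi\dd\beta$ for some $g\in L^q(G)$ and all $\psi$. The least such $g$ is $\abs a$, and $\norm a_q=\norm{\abs a}_q$. This is the space used in \cite{CR}. For $q>1$ and $Z$ a Hilbert space, it is $L^q(G;Z)$.

The transpose with respect to $\beta$ is denoted by $\dag$. Thus $X_i^\dag=-X_i+c_i$, with constants $c_i$ that vanish if $G$ is unimodular. For a test function $\phi$ we set
\[
\check\phi(y)=\phi(y^{-1}),\qquad (f*\phi)(x)=\langle f,\phi(\,\cdot\,^{-1}x)\rangle,
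\]
so that $X_I(f*\phi)=f*X_I\phi$. For a compactly supported measure $\nu$ we set $R(\nu)\psi(x)=\int\psi(xy)\dd\nu(y)$. Then
\begin{equation}\label{eq:R}
R(\nu)R(\nu')=R(\nu*\nu'),\qquad \langle f,R(\phi)\psi\rangle=\int_G(f*\phi)\psi\dd\beta .
\end{equation}

\subsection{Estimates at Small Scales}

Define $E_t(u)=\exp(\sum_it^{d_i}u_iX_i)$. The next lemma is the usual contraction argument (compare \cite[Sections 3 and 6]{ER}).

\begin{lem}\label{lem:scale}
As $t\to0^+$, uniformly with all derivatives on bounded sets, $E_t^{-1}(E_t(u)E_t(v))$ tends to the product of $G_*$. In the same sense, the pull-backs under $E_t$ of $t^{d_i}X_i$ and $t^{-Q_*}\beta$ tend to $Y_i$ and to a positive multiple of Lebesgue measure. Moreover, $\abs{E_1(u)}_*\asymp\norm u$ for small $u$, and $\beta(B(e,r))\asymp r^{Q_*}$ for bounded $r$.
\end{lem}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, the $k$-th coordinate of $E_1^{-1}(E_1(u)E_1(v))$ is a power series which converges near $0$ and contains only monomials $u^\alpha v^\gamma$ with $d_\alpha+d_\gamma\ge d_k$. Those with equality give the product of $G_*$. Passing to $E_t$ multiplies each monomial by $t^{d_\alpha+d_\gamma-d_k}$, which proves the first assertion. Differentiation at $v=0$ gives the statement on vector fields. The statement on $\beta$ holds because $\beta$ has a smooth positive density in exponential coordinates.

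One-parameter subgroups show that $\abs{E_1(u)}_*\le C\norm u$. Conversely, take $c\le1$. In the chart $E_t$, a curve from $e$ of content at most $ct$ has Euclidean speed at most $Cc$ as long as it stays in the unit cube. If $c$ is small, it cannot leave that cube. Hence $B(e,ct)\subseteq E_1(\{\norm u\le t\})$ for small $t$, and the last two assertions follow.
\end{proof}

Thus $\beta$ is locally doubling. The centred Hardy--Littlewood operator $\Mc_{HL}$ over balls of radius at most $2$ is therefore bounded on $L^q(G)$ for $q>1$.

Consider a family of smooth functions $\phi$, each attached to a scale $t\le1$. We call them \emph{bumps of scale $t$} if, with constants uniform over the family,
\[
\operatorname{supp}\phi\subseteq B(e,Ct),\qquad\norm{X_I\phi}_\infty\le C_It^{-Q_*-d_I}\quad\text{for all }I .
\]
For small $t$, Lemma~\ref{lem:scale} shows that this means that the functions $t^{Q_*}\phi\circ E_t$ are bounded in $C_c^\infty(\R^n)$. So, for small $t$, bumps are preserved by $\phi\mapsto\check\phi$, by $t^{d_i}X_i$, and by convolution on either side with measures of bounded variation supported in $B(e,Ct)$.

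Fix bumps $\kappa_t\ge0$, $0<t\le1$, supported in $B(e,t)$ and such that $\int\check\kappa_t\dd\beta=1$. For a Borel set $A$, the function $\one_A*\kappa_t$ takes values in $[0,1]$ and satisfies $\abs{X_I(\one_A*\kappa_t)}\le C_It^{-d_I}$. It equals $1$ at $x$ if $B(x,t)\subseteq A$, and $0$ if $B(x,t)\cap A=\emptyset$. All cutoffs and partitions of unity below are built from these functions.

\section{Local Hardy Spaces: definition and properties}\label{sec:def}

From now on,
\[
p\in(0,1],\qquad s=Q_*(1/p-1),\qquad \norm\psi_{\lambda,t}=\max_{d_I\le\lambda}t^{d_I}\norm{X_I\psi}_\infty .
\]

\begin{deff}
Take $\lambda\ge0$ and $f\in\Dc'(G;Z)$. Let $\Mc_\lambda f(x)$ be the supremum of $\abs{\langle f,\psi\rangle}$ over all $t\in(0,1]$ and all test functions $\psi$ supported in $\overline B(x,t)$ with $\norm\psi_{\lambda,t}\le t^{-Q_*}$. We define $h^p_\lambda(G;Z)$ as the space of $f$ such that $\norm f_{h^p_\lambda}=\norm{\Mc_\lambda f}_p$ is finite.
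\end{deff}

The substitution $\psi(y)=\phi(y^{-1}x)$ shows that $\Mc_\lambda f$ is lower semicontinuous, and that it is pointwise comparable to the maximal function $\widetilde\Mc^{(\lambda,1)}f$ of \cite{CR}.

\begin{lem}\label{lem:basic}
For every test function $\psi$ one has $\abs{\langle f,\psi\rangle}\le C\norm f_{h^p_\lambda}\norm\psi_{\lambda,1}$. The space $h^p_\lambda(G;Z)$ is complete, and $\norm{\,\cdot\,}_{h^p_\lambda}^p$ is subadditive.
\end{lem}

\begin{proof}
Take a partition of unity $(\zeta_z)$ with uniformly bounded derivatives, subordinate to balls $B(z,1/2)$ of bounded overlap. Then $\abs{\langle f,\zeta_z\psi\rangle}\le C\norm\psi_{\lambda,1}\inf_{B(z,1/2)}\Mc_\lambda f$. Summing the $p$-th powers gives the inequality. Hence a Cauchy sequence converges in $\Dc'(G;Z)$, and then in $h^p_\lambda$ by Fatou's lemma. Subadditivity is clear.
\end{proof}

In particular, the elements of $h^p_\lambda$ extend uniquely to the Schwartz spaces of Section~\ref{sec:TL}. So it makes no difference that \cite{CR} starts from tempered distributions.

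\section{Atomic decomposition for Local Hardy Spaces}\label{sec:atomic}

Let $\mathbf U$ be the image of the largest open Euclidean ball about $0$ on which $E_1$ is a diffeomorphism, and let $u=E_1^{-1}$ be the coordinates on $\mathbf U$. We denote by $\Pc^{(x)}_{\mu^-}$ the span of the functions $y\mapsto u(x^{-1}y)^\alpha$ with $d_\alpha<\mu$. Fix any $\rho>0$ with $\overline B(e,\rho)\subseteq\mathbf U$.

\begin{deff}
Take $q\in(1,\infty]$. Let $a\in\Lp^q(G;Z)$ be concentrated in $B=B(x,r)$, with $\norm a_q\le\beta(B)^{1/q-1/p}$.
\begin{enumerate}
\item Given $\mu>0$, we call $a$ a \emph{$(p,q,\rho,\mu)$-atom} if either $r>\rho$, or $\langle a,P\rangle=0$ for all $P\in\Pc^{(x)}_{\mu^-}$.
\item Given positive integers $\bm=(m_j)_{j\in J}$, we call $a$ a \emph{differential $(p,q)$-atom of type $\bm$} if either $r>\rho$, or
\[
a=\sum_{j\in J}(X_j^{m_j})^\dag b_j,\qquad\norm{b_j}_q\le r^{m_jd_j}\beta(B)^{1/q-1/p},
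\]
for some $b_j\in\Lp^q(G;Z)$ concentrated in $B$.
\end{enumerate}
The type $\bm$ is \emph{admissible} if $m_jd_j>s$ for all $j\in J$.
\end{deff}

The atoms in (1) are those of \cite{CR}.

\begin{prop}\label{prop:atoms}
The following sets are bounded in $h^p_\lambda(G;Z)$:
\begin{enumerate}
\item the $(p,q,\rho,\mu)$-atoms, if $\mu>s$ and $\lambda\ge\lceil\mu\rceil\max_id_i$;
\item the differential $(p,q)$-atoms of admissible type $\bm$, if $\lambda\ge\max_{j\in J}m_jd_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a$ be such an atom and fix a small $r_0\le\min(\rho,1)$. Since $\Mc_\lambda a\le C\Mc_{HL}\abs a$, H\"older's inequality gives
\[
\int_{B'}(\Mc_\lambda a)^p\dd\beta\le C\big(\beta(B')/\beta(B)\big)^{1-p/q}
\]
for every ball $B'$. As $\Mc_\lambda a$ vanishes outside $B(x,r+1)$, the case $r>r_0$ follows from \eqref{eq:growth}. If $r\le r_0$, it remains to estimate $\Mc_\lambda a$ outside $B(x,2r)$. We claim that
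\begin{equation}\label{eq:canc}
\abs{\langle a,\psi\rangle}\le Cr^{-s}(r/t)^\mu\norm\psi_{\lambda,t}\qquad(r\le t\le1),
\end{equation}
where $\mu=\min_jm_jd_j$ in case (2). In that case the claim follows from $\norm{b_j}_1\le Cr^{m_jd_j-s}$.

In case (1), put $t'=\min(t,r_0)$ and $\widetilde\psi(v)=\psi(xE_{t'}(v))$. The ball $B$ corresponds to a subset of $\{\norm v\le Cr/t'\}$. By Lemma~\ref{lem:scale}, on the latter set the Euclidean derivatives of $\widetilde\psi$ of order at most $\lceil\mu\rceil$ are bounded by $C\norm\psi_{\lambda,t}$. Subtract the Taylor monomials $v^\alpha$ with $d_\alpha<\mu$, which $a$ annihilates. Since $d_\alpha\ge\abs\alpha$, what is left is at most $C(r/t)^\mu\norm\psi_{\lambda,t}$. As $\norm a_1\le Cr^{-s}$, we get \eqref{eq:canc}.

If $d(x,y)\ge2r$, only scales $t\ge d(x,y)/2$ contribute to $\Mc_\lambda a(y)$. Thus
\[
\Mc_\lambda a(y)\le Cr^{\mu-s}d(x,y)^{-Q_*-\mu}\one_{B(x,2)}(y).
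\]
Since $Q_*+\mu>Q_*+s=Q_*/p$, the $p$-th power of the right-hand side has bounded integral over $G\setminus B(x,2r)$.
\end{proof}

\subsection{A reproducing formula}

The following result is proved in Section~\ref{sec:repr}.

\begin{prop}\label{prop:repr}
Take positive integers $(m_j)_{j\in J}$. There are $c>0$ and powers of two $\eps\le1/4$ and $\tau_0\le1/(c+4)$ with the following property. Put $\tau_k=\eps^k\tau_0$ for $k\in\N$. There are bumps $\phi_k$ and $\eta_{j,k}$ of scale $\tau_k$, supported in $B(e,c\tau_k)$, such that $\int\eta_{j,k}\dd\beta=0$ and, for every $f\in\Dc'(G;Z)$, one has $f*\phi_k\to f$ in $\Dc'(G;Z)$ and
\begin{equation}\label{eq:repr}
f*\phi_{k+1}-f*\phi_k=\sum_{j\in J}\tau_k^{m_jd_j}(X_j^{m_j})^\dag(f*\eta_{j,k}).
\end{equation}
The number $\tau_0$ may be taken as small as we please.
\end{prop}

Fix an admissible type $\bm$ and put $\overline m=\max_jm_j$. Given $f\in\Dc'(G;Z)$, set
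\[
f_k=f*\phi_k,\qquad f_{j,k}=f*\eta_{j,k},\qquad U_k=\max_{j\in J,\ \abs I\le2\overline m}\tau_k^{d_I}\abs{X_If_{j,k}} .
\]
Write $g^{[k]}(x)=\sup_{B(x,4\tau_k)}\abs g$, and define the lower semicontinuous functions
\[
F_\infty=\sup_k\big(f_k^{[k]}+U_k^{[k]}\big),\qquad F_2=f_0^{[0]}+\Big(\sum_k\big(U_k^{[k]}\big)^2\Big)^{1/2}.
\]
They are obtained by testing $f$ on
\begin{equation}\label{eq:tests}
\phi_k(\,\cdot\,^{-1}y)\quad\text{and}\quad\tau_k^{d_I}(X_I\eta_{j,k})(\,\cdot\,^{-1}y),\qquad y\in B(x,4\tau_k).
\end{equation}
These functions are left translates of bumps of scale $\tau_k$, and are supported in $B(x,(c+4)\tau_k)$. Hence
\begin{equation}\label{eq:FM}
F_\infty\le C_\lambda\Mc_\lambda f\qquad\text{for every }\lambda\ge0 .
\end{equation}

\begin{prop}\label{prop:dec}
Take $q\in\{2,\infty\}$, with $Z$ a Hilbert space if $q=2$. If $F_q\in L^p(G)$, then $f=\sum_\nu c_\nu a_\nu$ in $\Dc'(G;Z)$, where the $a_\nu$ are differential $(p,q)$-atoms of type $\bm$ and radius at most $\rho+1$, and $\sum_\nu\abs{c_\nu}^p\le C\norm{F_q}_p^p$.
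\end{prop}

\begin{proof}
\textsc{Step I} We first cut each scale according to the size of $F=F_q$. For $i\in\mathbb Z$ put $\Omega_i=\{F>2^i\}$ and $D_i(x)=d(x,G\setminus\Omega_i)$, with $D_i=\infty$ if $\Omega_i=G$. Set
\[
\theta_{i,k}=\one_{\{D_i>2\tau_k\}}*\kappa_{\tau_k},\qquad\chi_{i,k}=\theta_{i,k}-\theta_{i+1,k}\ge0 .
\]
The function $\theta_{i,k}$ vanishes on the open set $\{D_i<\tau_k\}$ and equals $1$ on the open set $\{D_i>3\tau_k\}$. Therefore $\chi_{i,k}$ is supported in
\[
S_{i,k}=\{D_{i+1}\le3\tau_k,\ \tau_k\le D_i\}\subseteq\Omega_i .
\]
For fixed $k$ we have $\theta_{i,k}=0$ for large $i$, because $\beta(\Omega_i)\to0$. If $f_{j,k}(x)\ne0$, then $F\ge\abs{f_{j,k}(x)}$ on $B(x,4\tau_k)$, so $\theta_{i,k}(x)=1$ for all sufficiently negative $i$. Thus
\begin{equation}\label{eq:sumchi}
\sum_i\chi_{i,k}f_{j,k}=f_{j,k}.
\end{equation}
Given $x$ and $i$, let $K=\{k\colon D_{i+1}(x)\le3\tau_k\}$. If $K\neq\emptyset$, a point of $G\setminus\Omega_{i+1}$ nearest to $x$ lies in $B(x,4\tau_k)$ for all $k\in K$. Evaluating $F$ at that point gives
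\begin{equation}\label{eq:stop}
\begin{aligned}
\sup_{k\in K}\big(\abs{f_k(x)}+U_k(x)\big)&\le2^{i+1}&&\text{if }q=\infty,\\
\Big(\sum_{k\in K}U_k(x)^2\Big)^{1/2}&\le2^{i+1}&&\text{if }q=2.
\end{aligned}
\end{equation}

\textsc{Step II} Next we localize in space. The function $\varrho_i=\min(D_i,\tau_0)$ is $1$-Lipschitz and positive on $\Omega_i$. Take a maximal family of points $x_{i,l}\in\Omega_i$ such that the balls $B(x_{i,l},r_{i,l}/10)$ are disjoint, where $r_{i,l}=\varrho_i(x_{i,l})/4$. The balls $B(x_{i,l},r_{i,l}/4)$ cover $\Omega_i$. On $B_{i,l}=B(x_{i,l},r_{i,l})$ we have $3r_{i,l}\le\varrho_i\le5r_{i,l}$. So the $B_{i,l}$ lie in $\Omega_i$, have comparable radii when they meet, and have bounded overlap by local doubling. We obtain non-negative $\zeta_{i,l}\in C_c^\infty(B_{i,l})$ with $\sum_l\zeta_{i,l}=\one_{\Omega_i}$ and $\abs{X_I\zeta_{i,l}}\le C_Ir_{i,l}^{-d_I}$.

Fix $i$ and $l$, and abbreviate $B_{i,l},r_{i,l},\zeta_{i,l}$ to $B,r,\zeta$. Define
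\[
v_{j,k}=\zeta\chi_{i,k}f_{j,k},\qquad b_j=\sum_k\tau_k^{m_jd_j}v_{j,k},\qquad a_{i,l}=\sum_{j\in J}(X_j^{m_j})^\dag b_j .
\]
If $B$ meets $S_{i,k}$, then $\tau_k\le\varrho_i\le5r$ at a common point. Only such $k$ contribute, and so
\begin{equation}\label{eq:v}
\tau_k^{d_I}\abs{X_Iv_{j,k}}\le C\one_{B\cap S_{i,k}}U_k\le C2^i\qquad(\abs I\le2\overline m).
\end{equation}
Hence the series for $b_j$ converges uniformly, and $\norm{b_j}_\infty\le C2^ir^{m_jd_j}$. In the next two steps we prove that
\begin{equation}\label{eq:size}
\norm{a_{i,l}}_q\le C2^i\beta(B)^{1/q}.
\end{equation}
Put $h_{j,k}=\tau_k^{m_jd_j}(X_j^{m_j})^\dag v_{j,k}$. It suffices to bound the partial sums $\sum_{k\le k_0}\sum_jh_{j,k}$ uniformly in $k_0$, since they tend to $a_{i,l}$ in $\Dc'(G;Z)$.

\textsc{Step III} Assume that $q=\infty$, and put
\[
g_k=\sum_{j\in J}\tau_k^{m_jd_j}(X_j^{m_j})^\dag(\chi_{i,k}f_{j,k}).
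\]
By \eqref{eq:stop}, $\abs{g_k}\le C2^i\one_{S_{i,k}}$. In the difference $\sum_jh_{j,k}-\zeta g_k$, at least one derivative falls on $\zeta$. This difference is therefore bounded by $C2^i\tau_k/r$, and it vanishes unless $\tau_k\le5r$. These errors add up to at most $C2^i$.

Now fix $x$. We have $g_k(x)=0$ unless $D_{i+1}(x)/3\le\tau_k\le D_i(x)$. Since $\eps\le1/4$, all but at most two of these $k$ satisfy
\[
D_{i+1}(x)<\tau_k<D_i(x)/3 .
\]
For such $k$ we have $\chi_{i,k}=1$ near $x$, so that $g_k(x)=f_{k+1}(x)-f_k(x)$ by \eqref{eq:repr}. The $k\le k_0$ with this property form an interval. If it is $\{k_1,\dots,k_2\}$, its contribution telescopes to $f_{k_2}(x)+g_{k_2}(x)-f_{k_1}(x)$. Both $k_1$ and $k_2$ belong to $K$, so this is at most $C2^i$ in norm by \eqref{eq:stop}. This proves \eqref{eq:size} for $q=\infty$.

\textsc{Step IV} Assume that $q=2$, and put $w_k=\norm{\one_{B\cap S_{i,k}}U_k}_2$. By \eqref{eq:stop}, $\sum_kw_k^2\le C2^{2i}\beta(B)$. For $k\le k'$, move the derivatives in $h_{j,k'}$ onto $h_{j,k}$ and use \eqref{eq:v}. This gives
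\[
\abs{(h_{j,k}\,|\,h_{j,k'})_{L^2}}\le C(\tau_{k'}/\tau_k)^{m_jd_j}w_kw_{k'}\le C\eps^{k'-k}w_kw_{k'} .
\]
Summing over $k$ and $k'$ proves \eqref{eq:size} for $q=2$.

\textsc{Step V} By Steps II--IV, $a_{i,l}$ is $C2^i\beta(B_{i,l})^{1/p}$ times a differential atom, and
\[
\sum_{i,l}2^{ip}\beta(B_{i,l})\le C\sum_i2^{ip}\beta(\Omega_i)\le C\norm F_p^p .
\]
Since $F\ge\abs{f_{j,k}(x)}$ on $B(x,4\tau_k)$, we have $\norm{f_{j,k}}_p\le\norm F_p$ and $\norm{f_{j,k}}_\infty\le C\tau_k^{-Q_*/p}\norm F_p$. Hence $\norm{f_{j,k}}_1\le C\tau_k^{-s}\norm F_p$, and $\sum_k\tau_k^{m_jd_j}\norm{f_{j,k}}_1<\infty$ because $\bm$ is admissible. The functions $\zeta_{i,l}\chi_{i,k}$ are non-negative, so \eqref{eq:repr}, \eqref{eq:sumchi} and Fubini's theorem yield
\[
f=f_0+\sum_{i,l}a_{i,l}\qquad\text{in }\Dc'(G;Z).
\]
Finally, write $f_0=\sum_z\zeta_zf_0$, with a partition of unity subordinate to balls $B(z,\tau_0)$ of bounded overlap. Then $\norm{\zeta_zf_0}_\infty\le\inf_{B(z,\tau_0)}F$. Each piece is thus a multiple of an atom associated with $B(z,\rho+1)$, and the $p$-th powers of the coefficients add up to at most $C\norm F_p^p$.
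\end{proof}

\subsection{Atomic decomposition}

We first pass from differential atoms to atoms with vanishing moments.

\begin{lem}\label{lem:moments}
Take $\mu>s$ and a type $\bm$ with $m_jd_j\ge\mu$ for all $j\in J$. Every differential $(p,\infty)$-atom $a$ of type $\bm$ is a finite sum $\sum_lc_la_l$ of multiples of $(p,\infty,\rho,\mu)$-atoms, with $\sum_l\abs{c_l}^p\le C$.
\end{lem}

\begin{proof}
We may assume that the ball of $a$ is $B(e,r)$ with $r\le\rho$. Fix a small $r_0\le\min(\rho,1)$. If $r>r_0$, then $a$ is a bounded multiple of an atom associated with $B(e,2\rho)$. So assume that $r\le r_0$. The functions $u^\alpha$ are smooth near $\overline B(e,\rho)$, so the moments $M_\alpha=\langle a,u^\alpha\rangle$, $d_\alpha<\mu$, satisfy
\[
\abs{M_\alpha}\le C\sum_j\norm{b_j}_1\le Cr^{\mu-s}.
\]
Choose $g_\alpha\in C_c^\infty(\R^n)$, supported close to $0$, with $\int g_\alpha(v)v^\gamma\dd v=\delta_{\alpha\gamma}$ for $d_\alpha,d_\gamma<\mu$. For $t\le r_0$, let $\pi_t$ be the image under $E_t$ of the measure $\sum_\alpha t^{-d_\alpha}M_\alpha g_\alpha(v)\dd v$. Then $\pi_t$ is supported in $B(e,t)$, it has the same moments $M_\alpha$, and
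\[
\norm{\pi_t}_\infty\le Cr^{\mu-s}t^{-Q_*-\mu}=C(r/t)^{\mu-s}t^{-Q_*/p}.
\]
Let $L$ be the largest integer with $2^Lr\le r_0$, and write
\[
a=(a-\pi_r)+\sum_{l=0}^{L-1}(\pi_{2^lr}-\pi_{2^{l+1}r})+\pi_{2^Lr}.
\]
The terms are multiples of atoms associated with $B(e,r)$, $B(e,2^{l+1}r)$ and $B(e,2\rho)$. The coefficients are at most $C$, $C2^{-l(\mu-s)}$ and $C$, respectively.
\end{proof}

\begin{teo}\label{teo:atomic}
Let $G$ be any connected filtered Lie group and $Z\ne\{0\}$ a Banach space. Take $p\in(0,1]$ and set $s=Q_*(1/p-1)$ and $\lambda^\flat=\min_{j\in J}d_j\lfloor\lambda/d_j\rfloor$.
\begin{enumerate}
\item The spaces $h^p_\lambda(G;Z)$ with $\lambda^\flat>s$ coincide, with equivalent quasi-norms. We denote this space by $h^p(G;Z)$.
\item Take $q\in(1,\infty]$ and $\mu>s$. A distribution $f$ belongs to $h^p(G;Z)$ if and only if $f=\sum_\nu c_\nu a_\nu$ in $\Dc'(G;Z)$ for some $(p,q,\rho,\mu)$-atoms $a_\nu$ and some $(c_\nu)\in\ell^p$. The series then converges in $h^p(G;Z)$, and
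\[
\norm f_{h^p}^p\asymp\inf\sum_\nu\abs{c_\nu}^p .
\]
The same holds for differential $(p,q)$-atoms of any admissible type.
\item If $\lambda^\flat\le s$, then $h^p_\lambda(G;Z)$ is strictly contained in $h^p(G;Z)$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) Take any $\lambda'\ge0$ and $f\in h^p_{\lambda'}$. By \eqref{eq:FM} and Proposition~\ref{prop:dec}, $f$ decomposes into differential $(p,\infty)$-atoms of any prescribed admissible type, with $\sum\abs{c_\nu}^p\le C\norm f_{h^p_{\lambda'}}^p$. If $\lambda^\flat>s$, the type $m_j=\lfloor\lambda/d_j\rfloor$ is admissible, and its atoms are bounded in $h^p_\lambda$ by Proposition~\ref{prop:atoms}. Lemma~\ref{lem:basic} then gives a continuous inclusion
\begin{equation}\label{eq:incl}
h^p_{\lambda'}\subseteq h^p_\lambda\qquad(\lambda'\ge0,\ \lambda^\flat>s).
\end{equation}

(2) By (1), we may take $\lambda$ as large as we please. Atoms of either kind are then bounded in $h^p$, so the series converge and $\norm f_{h^p}^p\le C\sum\abs{c_\nu}^p$. Conversely, we have just obtained the decomposition into differential $(p,\infty)$-atoms, and Lemma~\ref{lem:moments} turns it into one into $(p,\infty,\rho,\mu)$-atoms. By H\"older's inequality, atoms with exponent $\infty$ are also atoms with exponent $q$.

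(3) By \eqref{eq:incl} and the open mapping theorem, it suffices to find distributions which are bounded in $h^p$ but not in $h^p_\lambda$. Choose $j\in J$ such that $k=\lfloor\lambda/d_j\rfloor$ satisfies $kd_j\le s$, and fix $\mu>s$. By linear independence, there is $g\in C_c^\infty(\{\norm v<1\})$ with
\[
\int g(v)v^\alpha\dd v=0\quad(d_\alpha<\mu),\qquad\int g(v)\ee^{\mathrm iv_j}\dd v=1 .
\]
Take a unit vector $z\in Z$, and let $a_r$ be the image under $E_r$ of $r^{-s}zg(v)\dd v$. For small $r$, the $a_r$ are bounded multiples of $(p,\infty,\rho,\mu)$-atoms, so they are bounded in $h^p$.

Take $\chi\in C_c^\infty(\{\norm v<2\})$ equal to $1$ on $\{\norm v\le1\}$. For $T\ge1$ put
\[
\Psi_T(v)=T^{-Q_*-kd_j}\chi(T^{-1}\cdot v)\ee^{\mathrm iv_j}.
\]
The coordinate $v_j$ vanishes on $[\gf_*,\gf_*]$. It is therefore a homomorphism $G_*\to\R$, and $Y_iv_j=\delta_{ij}$. A word with $d_I\le\lambda$ contains the letter $j$ at most $k$ times. Hence $\abs{Y_I\Psi_T}\le C_1T^{-Q_*-d_I}$ for such words, with $C_1$ independent of $T$.

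Fix $L\in\N$ and let $T\in\{1,2,\dots,2^L\}$. By Lemma~\ref{lem:scale}, if $r$ is small enough in terms of $L$, then $\psi=r^{-Q_*}\Psi_T\circ E_r^{-1}$ is supported in $B(e,C_2rT)$ and satisfies $\norm\psi_{\lambda,rT}\le2C_1(rT)^{-Q_*}$. Here $C_2$ does not depend on $L$, and we may assume that $2C_2rT\le1$. For $x\in B(e,C_2rT)$, testing at the scale $2C_2rT$ gives
\[
C\Mc_\lambda a_r(x)\ge\abs{\langle a_r,\psi\rangle}=r^{-s-Q_*}T^{-Q_*-kd_j}\ge(rT)^{-Q_*/p}.
\]
A geometric sum is comparable to its largest term, so
\[
C(\Mc_\lambda a_r)^p\ge\sum_{l=0}^L(2^lr)^{-Q_*}\one_{B(e,C_22^lr)} .
\]
Thus $\norm{a_r}_{h^p_\lambda}^p\ge L/C$, with $C$ independent of $L$.
\end{proof}

\begin{oss}
The number of moments is optimal too. Suppose that $\mu\le d_\alpha\le s$ for some $\alpha$. In the proof of (3), replace the last condition on $g$ by $\int g(v)v^\alpha\dd v=1$, and take $\Psi_T(v)=T^{-Q_*-d_\alpha}\chi(T^{-1}\cdot v)v^\alpha$. The same computation, which now works for every $\lambda$, shows that the $(p,\infty,\rho,\mu)$-atoms are unbounded in $h^p$.
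\end{oss}

We now turn to the weak atoms proposed after \cite[Lemma 4.4]{CR}, normalized as in that lemma. Put $d_0=\min_id_i$ and $\mathbf X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$. A \emph{weak $(p,q,\rho,\mu)$-atom} satisfies the usual support and size conditions and, if $r\le\rho$,
\[
a=\sum_{0<\abs\alpha\le\lfloor\mu/d_0\rfloor+1}\mathbf X^\alpha a_\alpha,\qquad\norm{a_\alpha}_q\le r^{\max(\mu,d_\alpha)}\beta(B)^{1/q-1/p},
\]
with the $a_\alpha$ concentrated in $B$.

\begin{cor}
If $G$ is unimodular, in particular if it has polynomial growth, then Theorem~\ref{teo:atomic}\,(2) also holds for weak $(p,q,\rho,\mu)$-atoms.
\end{cor}

\begin{proof}
Since $X_j^\dag=-X_j$, differential atoms of type $m_j=\lceil\mu/d_j\rceil$ are weak atoms. Conversely, $r^{\max(\mu,d_\alpha)}t^{-d_\alpha}\le(r/t)^\mu$ for $r\le t\le1$. So weak atoms satisfy \eqref{eq:canc} for large $\lambda$, and the proof of Proposition~\ref{prop:atoms} applies to them.
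\end{proof}

\section{Identification with the Triebel--Lizorkin space}\label{sec:TL}

In this section $\Lc$ is a weighted subcoercive operator of degree $\Df\ge2$, in the sense of \cite{ER,BCP}; such operators exist when the $d_i$ are commensurable. We shall use the following facts from \cite[Theorem 1.1]{ER} and \cite[Theorems 4.8 and 5.4]{BCP}. The operator $\Lc$ is a linear combination of the $X_I$ with $d_I\le\Df$. It generates a semigroup $\ee^{-\sigma\Lc}f=f*h_\sigma$. For all words $I,I'$ there are $b,C>0$ such that
\begin{equation}\label{eq:gauss}
\abs{X_IX_{I'}^Rh_\sigma(x)}\le C\sigma^{-(Q_*+d_I+d_{I'})/\Df}\exp\big(-b(\abs x_*^\Df/\sigma)^{1/(\Df-1)}\big)\qquad(0<\sigma\le2),
\end{equation}
where $X^R_{I'}$ is the right-invariant counterpart of $X_{I'}$.

Let $\omega(r)=\ee^r$. Let $\Sc(G)$ be the Fr\'echet space of smooth $\psi$ such that $\omega(\abs{\,\cdot\,}_*)^NX_I\psi$ is bounded for all $N$ and $I$. When $G$ has polynomial growth we may also take $\omega(r)=1+r$, which gives the Schwartz space $\Sr(G)$ of \cite{CR} (see \cite[Theorem 2.15]{Calzi}). The general estimates below hold for both choices of $\omega$, and $\Sc'(G;Z)$ denotes the corresponding space of distributions. Test functions are dense in $\Sc(G)$, so $h^p$ embeds continuously in $\Sc'(G;Z)$ by Lemma~\ref{lem:basic}.

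\subsection{Molecules}

For $k\in\N$ put
\[
w_k(x,y)=(1+2^kd(x,y))\,\omega(d(x,y)).
\]
Then $w_k(x,z)\le w_k(x,y)w_k(y,z)$, and $w_k\le w_l\le2^{l-k}w_k$ for $k\le l$. Fix $N_0>Q_*$ so large that $\omega(\abs{\,\cdot\,}_*)^{-N_0}$ is integrable, and set
\[
H_kg(x)=2^{kQ_*}\int_Gw_k(x,y)^{-N_0}g(y)\dd\beta(y).
\]
Splitting the integral at $d(x,y)=1$ gives
\[
\sup_k\abs{H_kg(x)}\le C\Mc_{HL}g(x)+\int_G\omega(d(x,y))^{-N_0}\abs{g(y)}\dd\beta(y).
\]
Hence $H_k1\le C$ and, by Schur's test, $g\mapsto\sup_k\abs{H_kg}$ is bounded on $L^2(G)$. The map $(g_k)\mapsto(H_kg_k)$ is therefore bounded on $L^2(\ell^2)$ and on $L^2(\ell^\infty)$. By interpolation of mixed norms \cite{BP},
\begin{equation}\label{eq:vector}
\norm{(H_kg_k)}_{L^2(\ell^\vartheta)}\le C\norm{(g_k)}_{L^2(\ell^\vartheta)}\qquad(2\le\vartheta\le\infty).
\end{equation}

\begin{deff}
Consider a family of functions $\psi$, each attached to a pair $(x,k)\in G\times\N$. They are \emph{molecules} if, with constants uniform over the family,
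\[
\abs{X_I\psi(y)}\le C_{I,N}2^{k(Q_*+d_I)}w_k(x,y)^{-N}\qquad\text{for all }I,\ N\text{ and }y.
\]
They \emph{have cancellation} if moreover $\abs{\int\psi\dd\beta}\le C2^{-k}$.

A family of left-invariant operators $K_kf(x)=\langle f,K_k(x,\cdot\,)\rangle$, possibly depending on further parameters, is \emph{smoothing} if $K_k(x,\cdot\,)$ and $K_k(\,\cdot\,,x)$ are molecules at $(x,k)$. It has cancellation if the $K_k(x,\cdot\,)$ do.
\end{deff}

\begin{lem}\label{lem:ao}
Let $\psi$ and $\psi'$ be molecules at $(x,k)$ and $(y,l)$, with $l\le k$. For every $N$,
\[
\Big\lvert\int_G\psi\psi'\dd\beta\Big\rvert\le C2^{lQ_*}w_l(x,y)^{-N}.
\]
If $\psi$ has cancellation, the bound holds with an additional factor $2^{l-k}$.
\end{lem}

\begin{proof}
We have $\abs{\psi'(z)}\le C2^{lQ_*}w_l(x,y)^{-N}w_k(x,z)^N$, which gives the first bound. The same estimate holds for $\psi'(z)-\psi'(x)$ with an additional factor $2^ld(x,z)$. This is clear if $d(x,z)\ge2^{-l}$. Otherwise it follows by integrating along a curve from $x$ to $z$ of almost minimal content, since all $d_i\ge1$. Now use $2^ld(x,z)\le2^{l-k}w_k(x,z)$ and
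\[
\int\psi\psi'\dd\beta=\int\psi\,(\psi'-\psi'(x))\dd\beta+\psi'(x)\int\psi\dd\beta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $(W_{k,\theta})$ be a smoothing family, depending measurably on a point $\theta$ of a probability space. Then
\[
\Big\lVert\sup_{k,\theta}\abs{W_{k,\theta}f}\Big\rVert_p\le C\norm f_{h^p}.
\]
If the family has cancellation and $Z$ is a Hilbert space, then also
\[
\bigg\lVert\Big(\sum_k\int\abs{W_{k,\theta}f}^2\dd\theta\Big)^{1/2}\bigg\rVert_p\le C\norm f_{h^p}.
\]
\end{prop}

\begin{proof}
Atomic decompositions converge in $h^p$, hence in $\Sc'(G;Z)$. So it suffices to prove uniform bounds for a differential $(p,\infty)$-atom $a$ of a fixed admissible type, associated with $B=B(x,r)$, $r\le\rho+1$. Put $\mu=\min_jm_jd_j>s$.

We first estimate the norms over $B(x,2r)$. For the supremum we use $\abs{W_{k,\theta}a}\le C\norm a_\infty$. For the square function, Lemma~\ref{lem:ao} and Schur's test give $\norm{W_{k,\theta}W_{l,\theta}^*}_{L^2\to L^2}\le C2^{-\abs{k-l}}$. Hence $\norm{\sum_kW^*_{k,\theta}g_k}_2^2\le C\sum_k\norm{g_k}_2^2$. By duality, $\sum_k\norm{W_{k,\theta}a}_2^2\le C\norm a_2^2$, and H\"older's inequality gives the required bound.

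Now take $y\notin B(x,2r)$ and put $t=2^{-k}$. For $z\in B$ we have $w_k(x,y)\le w_k(z,y)^2$. We use the functions $b_j$ if $r\le\min(t,\rho)$, and the size of $a$ otherwise. For every $N$, this gives
\[
\sup_\theta\abs{W_{k,\theta}a(y)}\le Cr^{-s}\min(1,r/t)^\mu t^{-Q_*}w_k(x,y)^{-N}.
\]
With $Np=N_0+1$ we obtain
\[
\int_{G\setminus B(x,2r)}\sup_\theta\abs{W_{k,\theta}a}^p\dd\beta\le C(t/r)^{sp}\min(1,r/t)^{\mu p}(1+r/t)^{-1}.
\]
The sum over $k$ is bounded. This proves both estimates, because $\ell^p\subseteq\ell^2\subseteq\ell^\infty$.
\end{proof}

\subsection{Reproducing systems}

Write $L_k=2^{-k\Df}\Lc$.

\begin{deff}
A smoothing family $(W_k)_{k\in\N}$ \emph{reproduces from level $k_0$} if, for every integer $M\ge1$, there is a smoothing family $(V_k)$ such that
\begin{equation}\label{eq:system}
f=V_{k_0}W_{k_0}f+\sum_{k>k_0}L_k^MV_kW_kf\qquad\text{in }\Sc'(G;Z)
\end{equation}
for all $f\in\Sc'(G;Z)$. It is a \emph{$2$-system} if it has cancellation and reproduces from level $0$. It is an \emph{$\infty$-system} if it reproduces from every level, with uniform constants.
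\end{deff}

\begin{prop}\label{prop:lower}
Let $(W_k)$ be a $q$-system, where $q\in\{2,\infty\}$ and $Z$ is a Hilbert space if $q=2$. If $f\in\Sc'(G;Z)$ and $(W_kf)\in L^p(\ell^q)$, then $f\in h^p(G;Z)$ and
\[
\norm f_{h^p}\le C\norm{(W_kf)}_{L^p(\ell^q)} .
\]
The constant depends on the system only through the constants in the above definitions.
\end{prop}

\begin{proof}
Take $A,N>0$ and $v\in(0,1]$. Put $\gamma_{k,l}=2^{l-k}$ for $l\le k$ and $\gamma_{k,l}=2^{-A(l-k)}$ for $l>k$, so that $\gamma_{k,l}\gamma_{l,l'}\le\gamma_{k,l'}$. Define
\begin{align*}
\Sigma_{k,v}(x)&=\sum_l\gamma_{k,l}^v\,2^{lQ_*}\int_G\abs{W_lf(y)}^vw_l(x,y)^{-Nv}\dd\beta(y),\\
P_k(x)&=\sup_{l,y}\gamma_{k,l}\abs{W_lf(y)}w_l(x,y)^{-N}.
\end{align*}

\textsc{Step I} Let $\psi$ be a molecule at $(x,k)$, with cancellation if $q=2$. We claim that, for all $A$ and $N$,
\begin{equation}\label{eq:test}
\abs{\langle f,\psi\rangle}\le C\,\Sigma_{k,1}(x).
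\end{equation}
Apply \eqref{eq:system} with $M\Df\ge A+N$, taking $k_0=0$ if $q=2$ and $k_0=k$ if $q=\infty$. This gives $\langle f,\psi\rangle=\sum_{l\ge k_0}\int\Gamma_lW_lf\dd\beta$, where $\Gamma_l(y)$ is the integral of $\psi$ against $L_l^MV_l(\,\cdot\,,y)$; the factor $L_l^M$ is omitted if $l=k_0$. For $l\le k$, Lemma~\ref{lem:ao} gives
\[
\abs{\Gamma_l(y)}\le C\gamma_{k,l}2^{lQ_*}w_l(x,y)^{-N}.
\]
For $l>k$, move $L_l^M$ onto $\psi$. Since $(L_k^\dag)^M\psi$ is a molecule at $(x,k)$, the same lemma gives
\[
\abs{\Gamma_l(y)}\le C2^{-(l-k)M\Df}2^{kQ_*}w_k(x,y)^{-N}\le C\gamma_{k,l}2^{lQ_*}w_l(x,y)^{-N}.
\]
This proves \eqref{eq:test}.

\textsc{Step II} Apply \eqref{eq:test} to the molecule $W_l(y,\cdot\,)$, with $A+N$ in place of $A$. Since $w_{l'}(x,z)\le2^{(l'-l)_+}w_l(x,y)w_{l'}(y,z)$, we find that
\[
\abs{W_lf(y)}w_l(x,y)^{-N}\le C\Sigma_{l,1}(x).
\]
As $\gamma_{k,l}\Sigma_{l,1}\le\Sigma_{k,1}$, it follows that $P_k\le C\Sigma_{k,1}\le CP_k^{1-v}\Sigma_{k,v}$. Therefore
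\begin{equation}\label{eq:absorb}
P_k(x)^v+\Sigma_{k,1}(x)^v\le C\,\Sigma_{k,v}(x)\qquad\text{whenever }P_k(x)<\infty,
\end{equation}
with $C$ depending on $A$, $N$ and $v$, but not on $f$.

\textsc{Step III} We now check the finiteness condition for parameters independent of $f$. By the continuity of $f$ on $\Sc(G)$, there are $A_f,N_f,C_f$ such that $\abs{W_lf(y)}\le C_f2^{lA_f}\omega(\abs y_*)^{N_f}$. So $P_k$ is everywhere finite if $A\ge A_f$ and $N\ge N_f$. Use \eqref{eq:absorb} with such parameters, with $A>Q_*/p$ and $v=p$. Since $\sup_l\norm{W_lf}_p<\infty$, we get
\[
\abs{W_kf(x)}^p\le C_f'\sum_l\gamma_{k,l}^p2^{lQ_*}\norm{W_lf}_p^p\le C_f''2^{kQ_*}.
\]
Consequently $P_k$ is everywhere finite for \emph{every} $A\ge Q_*/p$ and $N>0$.

\textsc{Step IV} Take $A=Q_*/p$, $v=p/2$ and $N=N_0/v$. By \eqref{eq:absorb},
\[
\Sigma_{k,1}^v\le C\sum_l\gamma_{k,l}^vH_l(\abs{W_lf}^v).
\]
Young's inequality for sequences and \eqref{eq:vector} with $\vartheta=q/v$ give
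\[
\norm{(\Sigma_{k,1})}_{L^p(\ell^q)}\le C\norm{(W_kf)}_{L^p(\ell^q)}.
\]
The functions in \eqref{eq:tests} are molecules at $(x,k')$, where $2^{-k'}=\tau_k$. Those which enter $F_2$ have cancellation. For $\phi_0$ this is trivial, since its scale is fixed. For the others, let $\Delta$ be the modular function. Then
\[
\int_G\eta_{j,k}(z^{-1}y)\dd\beta(z)=\int_G\eta_{j,k}\,(\Delta^{-1}-1)\dd\beta=O(\tau_k).
\]
This integral does not depend on $y$, so its derivatives in $y$ vanish. Hence $F_q\le C\norm{(\Sigma_{k,1})}_{\ell^q}$ by \eqref{eq:test}. Proposition~\ref{prop:dec} and Theorem~\ref{teo:atomic} complete the proof.
\end{proof}

\subsection{Heat semigroups and spectral decompositions}

Suppose for a moment that $G$ has polynomial growth and that $\Lc$ is formally self-adjoint. Take $\Theta\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\begin{equation}\label{eq:spectral}
W_0=\Theta(\Lc),\qquad W_k=\Theta(L_k)-\Theta(L_{k-1})\quad(k\ge1).
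\end{equation}
The space $F^{p,2}_0(G;Z)$ of \cite{Calzi,CR} consists of the $f\in\Sr'(G;Z)$ with $(W_kf)\in L^p(\ell^2)$. By \cite[Corollary 2.27]{Calzi}, restated in \cite[Proposition 2.14]{CR}, for every $\Xi\in C_c^\infty(\R)$ the convolution kernel $\xi_k$ of $\Xi(L_k)$ satisfies
\begin{equation}\label{eq:mult}
\abs{X_IX_{I'}^R\xi_k(x)}\le C_{I,I',N}2^{k(Q_*+d_I+d_{I'})}(1+2^k\abs x_*)^{-N}\qquad\text{for all }I,\ I',\ N.
\end{equation}

\begin{teo}\label{teo:heat}
Let $G$ be any connected filtered Lie group, $\Lc$ a weighted subcoercive operator on $G$, and $p\in(0,1]$. In \textup{(1)} and \textup{(2)} we take $\omega(r)=\ee^r$ and $f\in\Sc'(G;Z)$, and each side is finite if and only if the other one is.
\begin{enumerate}
\item For every Banach space $Z$,
\[
\norm f_{h^p}\asymp\Big\lVert\sup_{0<\sigma\le1}\abs{\ee^{-\sigma\Lc}f}\Big\rVert_p .
\]
\item For every Hilbert space $Z$ and every integer $m\ge1$,
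\[
\norm f_{h^p}\asymp\norm{\ee^{-\Lc}f}_p+\bigg\lVert\Big(\int_0^1\abs{(\sigma\Lc)^m\ee^{-\sigma\Lc}f}^2\frac{\mathrm d\sigma}\sigma\Big)^{1/2}\bigg\rVert_p .
\]
\item If $G$ has polynomial growth and $Z$ is a Hilbert space, then $h^p(G;Z)=F^{p,2}_0(G;Z)$, with equivalent quasi-norms.
\end{enumerate}
\end{teo}

\begin{proof}
We treat (1) and (2) together, setting $m=0$ in (1). For $\theta\in[1,2^\Df]$ put $\sigma_0=1$ and $\sigma_k=\theta2^{-k\Df}$ for $k\ge1$, and define
\[
W_{0,\theta}=\ee^{-\Lc},\qquad W_{k,\theta}=(\sigma_k\Lc)^m\ee^{-\sigma_k\Lc}\quad(k\ge1).
\]
This family is smoothing by \eqref{eq:gauss}. If $m\ge1$ it has cancellation, because $\Lc1$ is constant and so $W_{k,\theta}1=O(\sigma_k)$. Proposition~\ref{prop:upper}, with the normalized measure $\mathrm d\theta/\theta$, bounds the right-hand sides by $C\norm f_{h^p}$.

For the converse, take $M\ge1$ and put $M'=M+m$ and $\pi(z)=\ee^{-z}\sum_{i<M'}z^i/i!$. Since $\pi'(z)=-z^{M'-1}\ee^{-z}/(M'-1)!$, for $k\ge1$ we have
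\[
\pi(2\sigma_k\Lc)-\pi(2\sigma_{k-1}\Lc)=\frac1{(M'-1)!}\int_{2\sigma_k}^{2\sigma_{k-1}}(\sigma\Lc)^{M'}\ee^{-\sigma\Lc}\frac{\mathrm d\sigma}\sigma=L_k^MV_kW_{k,\theta},
\]
where
\[
V_k=\frac{2^{kM\Df}\sigma_k^{-m}}{(M'-1)!}\int_{2\sigma_k}^{2\sigma_{k-1}}\sigma^{M'-1}\ee^{-(\sigma-\sigma_k)\Lc}\dd\sigma .
\]
Here $\sigma-\sigma_k\asymp2^{-k\Df}$, so $(V_k)$ is smoothing, uniformly in $\theta$. If $k_0=0$ or $m=0$, the initial term is
\[
\pi(2\sigma_{k_0}\Lc)=\Big(\sum_{i<M'}\frac{(2\sigma_{k_0}\Lc)^i}{i!}\ee^{-\sigma_{k_0}\Lc}\Big)W_{k_0,\theta},
\]
and the operators in parentheses are smoothing as well.

To obtain \eqref{eq:system}, it remains to see that $\pi(\sigma\Lc)f\to f$ as $\sigma\to0$. The adjoint representation grows at most exponentially, so the topology of $\Sc(G)$ can also be defined by right-invariant derivatives. These commute with the transposed semigroup $\ee^{-\sigma\Lc^\dag}$, which is therefore equicontinuous on $\Sc(G)$ for $\sigma\le2$, by \eqref{eq:gauss}. For $\psi\in\Sc(G)$, both
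\[
\ee^{-\sigma\Lc^\dag}\psi-\psi=-\int_0^\sigma\ee^{-\sigma'\Lc^\dag}\Lc^\dag\psi\dd\sigma'\qquad\text{and}\qquad\sigma^i\ee^{-\sigma\Lc^\dag}(\Lc^\dag)^i\psi\quad(i\ge1)
\]
then tend to $0$ in $\Sc(G)$, as required.

Thus $(W_{k,\theta})_k$ is an $\infty$-system if $m=0$ and a $2$-system if $m\ge1$, uniformly in $\theta$. Proposition~\ref{prop:lower} gives (1). For $m\ge1$ it gives
\[
\norm f_{h^p}^p\le C\norm{\ee^{-\Lc}f}_p^p+C\int_G\Big(\sum_{k\ge1}\abs{W_{k,\theta}f}^2\Big)^{p/2}\dd\beta .
\]
Averaging with respect to $\mathrm d\theta/\theta$ and using Jensen's inequality, we obtain (2).

For (3), take $\omega(r)=1+r$, a formally self-adjoint $\Lc$, and $(W_k)$ as in \eqref{eq:spectral}. For $k\ge1$ we have $W_k=\Xi(L_k)$, where $\Xi=\Theta-\Theta(2^\Df\,\cdot\,)$ belongs to $C_c^\infty(\R\setminus\{0\})$. By \eqref{eq:mult}, $(W_k)$ is smoothing, and for every $M$ we may write $W_k=L_k^M\widetilde W_k=\widetilde W_kL_k^M$, $k\ge1$, with $(\widetilde W_k)$ smoothing. This has two consequences. First, $(W_k)$ has cancellation. Second, $\sum_kW_k^\dag\psi$ converges in $\Sr(G)$ for $\psi\in\Sr(G)$, and its sum is $\psi$ by the spectral theorem. Hence $f=\sum_kW_kf$ for $f\in\Sr'(G;Z)$.

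Choose $\widetilde\Theta,\widetilde\Xi\in C_c^\infty(\R)$ with $\widetilde\Theta=1$ on the support of $\Theta$ and $\widetilde\Xi(z)=z^{-M}$ on that of $\Xi$. Then \eqref{eq:system} holds with $k_0=0$, $V_0=\widetilde\Theta(\Lc)$ and $V_k=\widetilde\Xi(L_k)$. So $(W_k)$ is a $2$-system, and Propositions~\ref{prop:upper} and~\ref{prop:lower} give (3).
\end{proof}

\section{The Dual Space}\label{sec:dual}

In this section $Z=\mathbb C$. Take $\mu>s$ and $q'\in[1,\infty)$, with conjugate exponent $q$. For $g\in L^{q'}_{\mathrm{loc}}(G)$ put
\[
\norm g_{\mathcal C}=\sup_{B=B(x,r)}\beta(B)^{1-1/p}\inf_P\Big(\frac1{\beta(B)}\int_B\abs{g-P}^{q'}\dd\beta\Big)^{1/q'},
\]
where $P$ runs through $\Pc^{(x)}_{\mu^-}$ if $r\le\rho$, while $P=0$ if $r>\rho$. Let $\mathcal C$ be the Campanato space of the $g$ for which this is finite. For $p=\mu=1$ it is $bmo(G)$, and for groups of polynomial growth that case of the next result is contained in \cite[Theorem 6.4]{CR}.

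\begin{cor}
For every $p\in(0,1]$, the space $C_c^\infty(G)$ is dense in $h^p(G)$, and the pairing $\int fg\dd\beta$, $f\in C_c^\infty(G)$, identifies $\mathcal C$ with the dual of $h^p(G)$.
\end{cor}

\begin{proof}
By the Hahn--Banach theorem, $\norm g_{\mathcal C}$ is the supremum of $\abs{\int ag\dd\beta}$ over all $(p,q,\rho,\mu)$-atoms $a$. Suppose first that $q<\infty$. By Theorem~\ref{teo:atomic}, $L^q(B)$ embeds continuously in $h^p$ for every ball $B$, and the union of these spaces is dense. Hence $C_c^\infty(G)$ is dense. Moreover, every continuous functional on $h^p$ is represented on that union by a function $g\in L^{q'}_{\mathrm{loc}}(G)$, and $\norm g_{\mathcal C}$ is controlled by the norm of the functional. The same conclusion for $q'=1$ follows by H\"older's inequality.

Conversely, take $g\in\mathcal C$ and $f\in C_c^\infty(G)$. Apply Proposition~\ref{prop:dec} with exponent $\infty$ and a type such that $m_jd_j\ge\mu$. The function $F_\infty$ is bounded and compactly supported. By \eqref{eq:size} and bounded overlap, so is
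\[
\sum_{i,l}\abs{a_{i,l}}\le C\sum_i2^i\one_{\Omega_i}\le CF_\infty .
\]
Also, only finitely many of the pieces $\zeta_zf_0$ are non-zero. We may therefore integrate the decomposition against $g$ term by term. By Lemma~\ref{lem:moments},
\[
\Big\lvert\int_Gfg\dd\beta\Big\rvert\le C\norm g_{\mathcal C}\sum_\nu\abs{c_\nu}\le C\norm g_{\mathcal C}\norm f_{h^p}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:repr}}\label{sec:repr}

Throughout this section, $t>0$ is sufficiently small.

\textsc{Step I} There are $j_1,\dots,j_n\in J$ such that the map
\[
\Gamma_0(\sigma)=\exp(\sigma_1Y_{j_1})\cdots\exp(\sigma_nY_{j_n})
\]
from $\R^n$ to $G_*$ has rank $n$ at some point $\sigma^0$. This is the classical accessibility argument, which we recall. Suppose that a product of $k<n$ factors has rank $k$ at some point. Near that point it parametrizes a $k$-dimensional submanifold. Since the $Y_j$, $j\in J$, generate $\gf_*$, one of them fails to be tangent to this submanifold somewhere. Appending the corresponding factor gives rank $k+1$.

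By Lemma~\ref{lem:scale}, the maps
\[
\Gamma_t(\sigma)=E_t^{-1}\big(\exp(\sigma_1t^{d_{j_1}}X_{j_1})\cdots\exp(\sigma_nt^{d_{j_n}}X_{j_n})\big)
\]
tend to $\Gamma_0$ with all derivatives on bounded sets. So there is an open cube $\mathcal I_1\times\dots\times\mathcal I_n$ about $\sigma^0$ on which they are diffeomorphisms, with uniform bounds for all derivatives of their inverses. Choose $g_i\in C_c^\infty(\mathcal I_i)$ with
\[
\int g_i(\sigma)\dd\sigma=1,\qquad\int\sigma^lg_i(\sigma)\dd\sigma=0\quad(1\le l<m_{j_i}).
\]
This is possible because monomials are linearly independent on $\mathcal I_i$. Let $\nu_{i,t}$ be the image of $g_i(\sigma)\dd\sigma$ under $\sigma\mapsto\exp(\sigma t^{d_{j_i}}X_{j_i})$, and put
\[
\alpha_t=\nu_{1,t}*\dots*\nu_{n,t}.
\]
This is the image of $g_1\otimes\dots\otimes g_n$ under $E_t\circ\Gamma_t$. Hence the $\alpha_t$ are bumps of scale $t$ and integral $1$.

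By Taylor's formula, there are bounded, compactly supported functions $\widetilde g_i$ on $\R$ such that
\[
\chi(0)-\int\chi g_i=\int\chi^{(m_{j_i})}\widetilde g_i\qquad\text{for all }\chi\in C^\infty(\R).
\]
Apply this to $\chi(\sigma)=\psi(x\exp(\sigma t^{d_{j_i}}X_{j_i}))$, and use the identity
\[
\mathrm{Id}-R(\alpha_t)=\sum_{i=1}^nR(\nu_{1,t})\cdots R(\nu_{i-1,t})\big(\mathrm{Id}-R(\nu_{i,t})\big).
\]
We obtain
\begin{equation}\label{eq:alpha}
\mathrm{Id}-R(\alpha_t)=\sum_{j\in J}t^{m_jd_j}R(\varpi_{j,t})X_j^{m_j},
\end{equation}
where the $\varpi_{j,t}$ are measures of uniformly bounded variation supported in $B(e,Ct)$.

\textsc{Step II} The measures $\varpi_{j,t}$ need not be smooth, and we correct this by an infinite product. Put $\gamma_t=2\alpha_t-\alpha_t*\alpha_t$, so that
\[
\mathrm{Id}-R(\gamma_t)=(\mathrm{Id}-R(\alpha_t))^2 .
\]
The $\gamma_t$ are bumps of scale $t$ and integral $1$. Say that they are supported in $B(e,c_0t)$ and that $\norm{\gamma_t}_1\le C_0$. Choose a power of two $\eps\le1/4$ with $C_0\eps\le1/2$, and set
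\[
\Phi_K=\gamma_{\eps^Kt}*\dots*\gamma_{\eps t}*\gamma_t .
\]
These functions are supported in $B(e,2c_0t)$. Left-invariant derivatives fall on the last factor, so $\norm{X_I\Phi_K}_\infty\le C_IC_0^Kt^{-Q_*-d_I}$. Thus the $C_0^{-K}\Phi_K$ are bumps of scale $t$, uniformly in $K$. Moreover,
\[
X_I(\Phi_{K+1}-\Phi_K)(x)=\int_G\big[(X_I\Phi_K)(y^{-1}x)-(X_I\Phi_K)(x)\big]\gamma_{\eps^{K+1}t}(y)\dd\beta(y).
\]
On the support of $\gamma_{\eps^{K+1}t}$, the Euclidean length of $E_t^{-1}(y)$ is at most $C\eps^K$, since all $d_i\ge1$. By Lemma~\ref{lem:scale} and the mean value theorem in the chart $E_t$,
\[
\norm{X_I(\Phi_{K+1}-\Phi_K)}_\infty\le C_I(C_0\eps)^Kt^{-Q_*-d_I}.
\]
Therefore $\Phi_K$ converges in $C_c^\infty(G)$ to a function $\phi^t$. The $\phi^t$ are bumps of scale $t$ and integral $1$, and by construction $\phi^t=\phi^{\eps t}*\gamma_t$.

\textsc{Step III} By \eqref{eq:R} and \eqref{eq:alpha},
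\[
R(\phi^{\eps t})-R(\phi^t)=R(\phi^{\eps t})(\mathrm{Id}-R(\alpha_t))^2=\sum_{j\in J}t^{m_jd_j}R(\eta_j^t)X_j^{m_j},
\]
where
\[
\eta_j^t=\phi^{\eps t}*(\delta_e-\alpha_t)*\varpi_{j,t}.
\]
Since $\eps$ is fixed, the $\eta_j^t$ are bumps of scale $t$. Their integral vanishes because of the middle factor. Choose $c$ so that all the $\phi^t$ and $\eta^t_j$ are supported in $B(e,ct)$. Then choose a sufficiently small power of two $\tau_0$, and set $\phi_k=\phi^{\tau_k}$ and $\eta_{j,k}=\eta_j^{\tau_k}$. Transposing the last identity by means of \eqref{eq:R} gives \eqref{eq:repr}.

Finally, the $\phi_k$ have integral $1$, bounded $L^1$ norms, and supports shrinking to $e$. Hence $R(\phi_k)\psi\to\psi$ in $C_c^\infty(G)$ for every test function $\psi$, and so $f*\phi_k\to f$ in $\Dc'(G;Z)$.\qed

\end{document}
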